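\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exem}[thm]{Examples}

\begin{document}

\title{Brill--Noether theorem for real algebraic curves of given topological type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every topological type of real curves and all $d,r,\delta$, we decide
whether an open set of curves of this type carries a real special linear
system of degree $d$ and dimension $r$ which is odd on exactly $\delta$ real
components. The only obstructions are the Brill--Noether number and a
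Clifford inequality. We deduce the isotopy classification of the smooth real
curves with general moduli in $\PP^r$, for $r\geq4$.
\end{abstract}

\section*{Introduction}

All real curves below are smooth, projective and geometrically integral, of
genus $g\geq2$. The topological type of such a curve $X$ is the triple
$(g,s,a)$. Here $s\geq0$ counts the connected components of $X(\RR)$, and
$a=0$ or $a=1$ according as $X(\RR)$ separates $X(\CC)$ or not. A divisor on
$X$ always means a real divisor. We call a component of $X(\RR)$ odd or even
for $D$ according to the parity of the degree of $D$ on it, and we write
$\delta(D)$ for the number of odd components. It depends only on $|D|$, and it
has the parity of $\deg D$.

Over $\CC$, the Brill--Noether theorem \cite{GrH} says that a general curve
has a $g^r_d$ if and only if
$$\rho=g-(r+1)(g-d+r)\geq0 .$$
Over $\RR$, topology imposes further restrictions. Huisman \cite{Hu} proved
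that an effective special divisor of degree $d$ on a curve with $s\geq g$
satisfies
$$\dim|D|\leq\tfrac12(d-\delta(D)).\eqno{({\rm Clif}\,1)}$$
Monnier \cite{Mo1} found a substitute valid on all real curves, and began to
compare it with Brill--Noether theory: he showed that (Clif 1) holds if
$X_\CC$ is general and $s\leq[\frac{g-1}2]$. The divisors violating (Clif 1),
called very special, are studied in \cite{Mo2,Mo3}.

These results raise the question of which special divisors actually occur on
real curves with general moduli. For pencils this was treated by Coppens and
Martens \cite{CM}, and by Coppens and Huisman \cite{CH}, who also prescribe
the topological degree on each component. Degenerations producing real linear
series without control of $\delta$ appear in \cite{Os}. We answer the question
in every dimension $r$. A \emph{Petri curve} is a curve all of whose complex
line bundles have an injective Petri map.

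\medskip\noindent
{\bf Theorem A}
{\it Fix a topological type $(g,s,a)$ and integers $d,r,\delta$ with
$r\geq1$, $d<g+r$, $0\leq\delta\leq s$ and $\delta\equiv d\bmod2$. The
following are equivalent.
\begin{description}
\item[(i)] Every curve in some non-empty open subset of the moduli space of
real curves of type $(g,s,a)$ carries a divisor $D$ with $\deg D=d$,
$\dim|D|=r$ and $\delta(D)=\delta$.
\item[(ii)] Some real Petri curve of type $(g,s,a)$ carries such a divisor.
\item[(iii)] $\rho\geq0$, and either
$$\delta\leq d-2r\eqno{({\rm C}1)}$$
or
$$a=0,\quad r\hbox{ is odd},\quad\delta=s=d-2r+2.\eqno{({\rm C}2)}$$
\end{description}}

Thus the extremal cases of the real Clifford inequality, unlike those of the
complex one, impose no condition on moduli beyond $\rho\geq0$. This holds even
for very special divisors.

A component of a real curve in $\PP^r$ is a pseudo-line if it is not
contractible in $\PP^r(\RR)$. For $r\geq4$, the numbers of components and of
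pseudo-lines determine the real locus up to isotopy. So the next theorem
solves the isotopy problem for curves with general moduli in these spaces, in
all degrees and all genera $g\geq2$.

\medskip\noindent
{\bf Theorem B}
{\it Let $r\geq3$ and let $(g,s,a)$ be a topological type. There is a smooth
non-degenerate real Petri curve in $\PP^r$ of degree $d$ and of this type,
with exactly $\delta$ pseudo-lines, if and only if $0\leq\delta\leq s$,
$\delta\equiv d\bmod 2$, $\rho\geq0$, and one of the conditions $d\geq g+r$,
{\rm(C1)}, {\rm(C2)} holds.}
\medskip

The necessity of these conditions is the short half of the proof (Section 2).
For existence, we attach lines to a hyperelliptic curve and smooth the union.
Attaching chords is a classical method \cite{Se}. Over $\RR$, hyperelliptic
curves with attached lines are the starting point of \cite{CH}, where one
example suffices because maps to $\PP^1$ are unobstructed. For $r\geq2$ the
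curves we start from are in general obstructed, and the signs of the smoothing
parameters, which dictate the topology, can no longer be chosen freely. We
write down the obstruction equations in Section 3. In Section 4 we solve them
with prescribed signs, at a point where the Petri map is injective.

Theorem A concerns open sets of curves, and in general these cannot be dense:
a curve of genus $4$ on an ellipsoid has no real $g^1_3$, and neither have
its neighbours. We do not determine when \emph{every} curve of a given type
carries a real $g^r_d$.

\section{Preliminaries}

Complex conjugation is written $\sigma$, or with a bar. We put
$$\nu=g+1-s,\qquad\beta(D)=s-\delta(D).$$
The quotient $X(\CC)/\sigma$ is a surface with $s$ boundary circles. It is
orientable of genus $\nu/2$ if $a=0$, and has $\nu\geq1$ crosscaps if $a=1$.
A component of $X(\RR)$ is odd for $D$ exactly when the real part of $\OO(D)$
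is a M\"obius band over it. All components are even for the canonical divisor
$K$. We refer to \cite{GH} for these facts.

For a line bundle $L$ with $h^0(L)=r+1$ and degree $d$ we set
$$c=h^0(L)=r+1,\qquad k=h^1(L)=g-d+r,$$
so that $\rho=g-ck$. The Petri map is the multiplication
$H^0(L)\otimes H^0(K\otimes L^{-1})\to H^0(K)$. A first order deformation of
$L$, viewed in $H^1(\OO)=H^0(K)^*$, preserves all the sections if and only if
it annihilates the image of this map \cite[Ch.~IV]{ACGH}. We use two theorems
on complex curves. Petri curves form a dense Zariski open subset of the moduli
space \cite{Gi}. On a general curve, the very ample series are dense in the
variety of all $g^r_d$ when $r\geq3$ \cite[Th.~1]{EH}.

We shall often use the following remark. In a connected complex manifold with
an antiholomorphic involution, a non-empty open set of fixed points lies in no
proper analytic subset. In particular, every non-empty open set of real curves
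of a given type contains Petri curves.

\begin{lem}\label{open}
Let $D$ be an effective special divisor on a real curve $X$, with injective
Petri map. Then every real curve close to $X$ carries a divisor with the same
degree, dimension and invariant $\delta$. If $\dim|D|\geq3$, one of these
divisors is very ample and lies on a Petri curve.
\end{lem}

\begin{proof}
Consider the relative Picard variety of the Kuranishi family of $X$, with its
real structure. Near $\OO(D)$, the locus $\mathcal W$ where $h^0=c$ is defined
by $ck$ equations. Their differentials along the fibre are independent, by the
hypothesis. So $\mathcal W$ is a $\sigma$-invariant manifold mapping
submersively to the base, and the same holds for the real loci. Being
represented by a real divisor, and the invariant $\delta$, are locally
constant properties. This proves the first claim. The second follows from the
two theorems and the remark above, applied to $\mathcal W$.
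\end{proof}

We also need the real hyperelliptic curves $u^2=F(x)$ of genus $g_0\geq2$,
where $F$ is squarefree of degree $2g_0+2$ \cite[\S6]{GH}.
\begin{itemize}
\item For $0\leq b\leq g_0+1$, let $Y_b$ be such a curve for which $F$ has
$2b$ real roots, with $F<0$ if $b=0$. It has $b$ real components, all even for
the $g^1_2$. It is separating if and only if $b=g_0+1$.
\item Let $Y_+$ be such a curve with $F>0$. It is separating. If $g_0$ is
even, it has one real component, which is even for the $g^1_2$. If $g_0$ is
odd, it has two, both odd for the $g^1_2$.
\end{itemize}

\section{The Clifford obstruction}

Huisman's argument \cite{Hu} forces a section to vanish on the even
components. The following lemma, of Borsuk--Ulam type, lets the crosscaps and
the handles of $X(\CC)/\sigma$ play the same role.

\begin{lem}\label{zeros}
Let $D$ be a divisor of degree $d$ and let $0\leq m\leq\dim|D|$. Assume that
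$m\leq\beta(D)+\nu$. If $X$ is separating and $\beta(D)=0$, assume also that
$m$ is even. Then $d\geq\delta(D)+2m$.
\end{lem}

\begin{proof}
By the hypotheses we can select $e$ even components, $u$ crosscaps and $v$
handles, pairwise disjoint, with $e+u+2v=m$. Let $L=\OO(D)$, let $\PP$ be a
real projective space of dimension $m$ of real sections of $L$, and let
$h=w_1(\OO_\PP(1))$. To each selected object we attach a closed manifold $T$
and a real vector bundle $E$ on $T$.
\begin{itemize}
\item For an even component, $T$ is one of its points and $E$ is the real
fibre of $L$. Then $w_1(\OO(1)\otimes E)=h$.
\item For a crosscap, take a circle $\gamma\subset X(\CC)$ on which $\sigma$
acts freely. Put $T=\gamma/\sigma$ and $E=L|_\gamma/\sigma$. This plane bundle
is not orientable, as $\sigma$ is antilinear. Hence
$w_2(\OO(1)\otimes E)=h^2+h\theta$, where $\theta$ generates $H^1(T,\ZZ/2)$.
\item For a handle, take two circles $\gamma,\gamma'$ in one half of $X(\CC)$
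meeting transversally in one point. Put $T=\gamma\times\gamma'$, and let $E$
have fibre $H^0(L|_{x+x'})$ at $(x,x')$. This complex bundle has rank $2$ and
determinant $(L\boxtimes L)(-\Delta)$, whose degree on $T$ is $\pm1$. Hence
$w_4(\OO(1)\otimes_\RR E)=h^4+h^2\theta$, where $\theta$ generates
$H^2(T,\ZZ/2)$.
\end{itemize}
On $\PP\times\prod T$, the bundle $\bigoplus\OO(1)\otimes E$ has top
Stiefel--Whitney class $h^m\prod\theta\neq0$, the product being over the
crosscaps and handles. So its section given by evaluation has a zero.

We get a non-zero real section of $L$ with at least two zeros on each selected
component (by parity), two on each crosscap and four on each handle (by
conjugation). It also vanishes on each odd component. Thus
$d\geq2e+2u+4v+\delta(D)$.
\end{proof}

\begin{thm}\label{cliff}
Let $D$ be an effective special divisor of degree $d$, with $r=\dim|D|$ and
$\delta=\delta(D)$. Then {\rm(C1)} or {\rm(C2)} holds.
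\end{thm}

\begin{proof}
Put $\beta=\beta(D)$. Since $\beta+\delta+\nu=g+1$, the two conditions read
\begin{equation}\label{sym}
\begin{array}{ll}
({\rm C}1)&\beta+\nu\geq c+k,\\[2pt]
({\rm C}2)&a=0,\quad\beta=0,\quad\nu=c+k-2,\quad c\hbox{ and }k\hbox{ even}.
\end{array}
\end{equation}
They are symmetric in $c$ and $k$. Replacing $D$ by $K-D$ if needed, we may
therefore suppose $d\leq g-1$. Put $j=\frac12(d-\delta)\geq0$. Then
$\beta+\nu\geq2j+2\geq j+2$.

If (C1) fails, then $r\geq j+1$, and the conclusion of Lemma \ref{zeros} is
false for $m=j+1$. So $X$ is separating, $\beta=0$ and $j+1$ is odd. If we had
$r\geq j+2$, the lemma would apply to $m=j+2$, which is absurd. Hence $r=j+1$,
and this is (C2).
\end{proof}

\section{Smoothing a real curve with chords}

In this section $Y$ is a real curve and $L$ is a real line bundle on $Y$. We put
$$V=H^0(L),\qquad W=H^0(K\otimes L^{-1}),$$
of dimensions $c,k\geq1$ over $\CC$. We denote by $N\subset V\otimes W$ the
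kernel of the Petri map, and by $\kappa$ its dimension.

Choose $n$ pairs of points $(y_j,y_j')$ of $Y(\CC)$, called \emph{chords}. We
require the set of these unordered pairs to be stable under $\sigma$. A chord
is \emph{real} if both its ends are real. Choose also two finite
$\sigma$-stable sets of non-real points $q_i$ and $w_l$, such that no non-zero
holomorphic differential vanishes at all the $q_i$. All these points are
distinct. Around each of them fix a coordinate disc $|z|<2$ and a
trivialization of $L$. The discs are small and disjoint, and all the choices
are compatible with $\sigma$.

Let $b=(\ell_i,\xi_l,t_j,t_j')$ be a small complex vector with all
$\tau_j=t_jt_j'\neq0$. We define a curve $X_b$ and a line bundle $L_b$ by three
standard modifications. Next to each, we give the condition for a section,
with Laurent expansion $f=\sum a_mz^m$ near the circle $|z|=1$, to extend
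across the modified part.
\begin{itemize}
\item At $q_i$, tensor $L$ with $\OO(q_i-\tilde q_i)$, where $\tilde q_i$ is the
point $z=-\ell_i$. The condition is
$$a_{-1}=\ell_i\sum_{m\geq0}(-\ell_i)^ma_m,\qquad a_{-m}=0\quad(m\geq2).$$
\item At $w_l$, make a Schiffer variation: replace the unit disc by the interior
of the ellipse which is the image of $|z|=1$ under $z+\xi_l/z$, keeping $L$
trivial there. The condition is $f(z)=f(\xi_l/z)$, that is,
$$a_{-m}=\xi_l^ma_m\qquad(m\geq1).$$
\item At a chord, let $z,z'$ be the two coordinates and let $f$ and
$f'=\sum a'_mz'^m$ be the two expansions. Remove the discs
$|z|,|z'|\leq|\tau_j|$ and glue the remaining parts of the unit discs by
\begin{equation}\label{glue}
zz'=\tau_j,\qquad f(z)=\frac{t_j}{z}\,f'(z').
\end{equation}
The condition is
$$a_{-1-m}=t_j\tau_j^ma'_m,\qquad a'_{-1-m}=t'_j\tau_j^ma_m\qquad(m\geq0).$$
\end{itemize}
The last operation smooths the union of $Y$ with a line joining $y_j$ to
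$y_j'$, on which the bundle has degree $1$. The coordinate on the line is
$t_j/z=z'/t_j'$. So each chord raises the genus and the degree by one. The
curve $X_b$ depends only on
$$\pi(b)=(\xi_l,\tau_j).$$
The involution $\sigma$ permutes and conjugates the coordinates of $b$. If $b$
is fixed, we call it real. Then $X_b$ is a real curve and $L_b$ is a real line
bundle.

Below, values of sections are taken in the chosen coordinates and
trivializations. For each chord define $v_j,v_j'\in(V\otimes W)^*$ by
$$v_j(f\otimes\eta)=f(y_j')\eta(y_j),\qquad
v_j'(f\otimes\eta)=f(y_j)\eta(y_j').$$

\begin{lem}\label{equation}
There is a holomorphic map $M$ from a neighbourhood of $b=0$ to
$(V\otimes W)^*$, commuting with $\sigma$, with the following properties.
\begin{description}
\item[1)] $M(0)=0$, and the differential $\Lambda$ of $M$ at $0$ is given by
$$\Lambda(b)(f\otimes\eta)=\sum_i\ell_i(f\eta)(q_i)
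+\sum_l\xi_l\Big(\frac{df}{dz}\eta\Big)(w_l)
+\sum_j(t_jv_j+t_j'v_j')(f\otimes\eta).$$
\item[2)] If all $\tau_j\neq0$ and $M(b)=0$, then $h^0(L_b)=c$ and $h^1(L_b)=k$.
\item[3)] If moreover $dM_b$ is surjective on $\ker d\pi_b$, the Petri map of
$L_b$ is injective.
\end{description}
\end{lem}

\begin{proof}
Let $\mathcal E$ be the space of holomorphic sections of $L$ outside the closed
unit discs whose polar coefficients $(a_{-m})_{m\geq1}$ are absolutely summable
at each disc. Let $\mathcal F$ be the space of all summable families of polar
coefficients, and $P:\mathcal E\to\mathcal F$ the obvious map. We norm
$\mathcal E$ by $\sup|f|+\|Pf\|_1$. Both spaces are then complete.

The kernel of $P$ is $V$. By Serre duality, the residue pairing
$\langle\,,\rangle:\mathcal F\times W\to\CC$ identifies its cokernel with $W^*$.
The conditions listed above take the form $Pf=T(b)f$. Here $T(b)$ is a bounded
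operator, holomorphic in $b$ near $0$, and $T(0)=0$. Hence
$H^0(L_b)=\ker(P-T(b))$.

Choose $\sigma$-stable closed complements $\mathcal E_1$ of $V$ and
$\mathcal F_0$ of $P(\mathcal E)$. For small $b$ and $f\in V$, there is a unique
$f(b)\in f+\mathcal E_1$ with $(P-T(b))f(b)\in\mathcal F_0$, and it is
holomorphic in $b$. Put
$$M(b)(f\otimes\eta)=\langle T(b)f(b),\eta\rangle .$$
Then $f\mapsto f(b)$ identifies the kernel of $M(b):V\to W^*$ with
$\ker(P-T(b))$. With Riemann--Roch, this gives 2). The linear part of $T(b)f$
consists of simple poles, with coefficients $\ell_ia_0$, $\xi_la_1$, $t_ja_0'$
and $t_j'a_0$. This gives 1).

A vector $\dot b\in\ker d\pi_b$ defines a first order deformation of $L_b$ on
the fixed curve $X_b$. The same description of the sections is valid over
$\CC[\epsilon]/(\epsilon^2)$. So $dM_b(\dot b)=0$ if and only if all the
sections of $L_b$ extend to this deformation, that is, if and only if its class
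annihilates the image of the Petri map. Under the hypothesis of 3), these
vectors form a subspace of codimension $ck$. The Petri map therefore has rank
$ck$.
\end{proof}

The terms in $\ell_i$ give exactly the linear forms on $V\otimes W$ that vanish
on $N$. Restricting $\Lambda(b)$ to $N$, we thus obtain a linear map
$$\Lambda_N:(\xi,t,t')\longmapsto N^* .$$

We say that the chords are \emph{in general position} if, whenever one form is
picked from each pair $\{v_j,v_j'\}$, the $n$ forms picked span $N^*$. For
$n\geq\kappa$ this holds on a dense Zariski open subset of $(Y\times Y)^n$.
Indeed, $N$ is a space of sections of a line bundle on $Y\times Y$, and each
choice consists of the evaluations at $n$ independent points of this surface.

\begin{prop}\label{smoothing}
Assume that the chords are in general position. Prescribe signs for $t_j$ and
$t_j'$ at each real chord, and suppose that $\ker\Lambda_N$ contains a real
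vector with these signs. Then there are arbitrarily small real $b$ with these
signs, with all $\tau_j\neq0$, such that $h^0(L_b)=c$, $h^1(L_b)=k$ and the
Petri map of $L_b$ is injective.
\end{prop}

\begin{proof}
Let $J$ be the number of points $w_l$. As $\Lambda_N$ is surjective, its kernel
$Z$ has dimension $J+2n-\kappa$. Consider $\pi:Z\to\CC^{J+n}$. On the fibre over
$0$ we have $\xi=0$, and one of $t_j,t_j'$ vanishes for each $j$. By general
position, this fibre is a finite union of linear spaces of dimension
$n-\kappa$. Hence $\pi|_Z$ is dominant.

So on a dense Zariski open subset of $Z$ the map $\pi|_Z$ is a submersion and
all $\tau_j\neq0$. The real points of this subset are dense in $Z(\RR)$, and we
choose one with the prescribed signs. At this point $Z+\ker d\pi$ is the whole
space of parameters $(\xi,t,t')$, so $\Lambda_N$ maps $\ker d\pi$ onto $N^*$.
Adding a suitable real vector $\ell$, we get a real $b_0$ such that
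$\Lambda(b_0)=0$ and $\Lambda$ is surjective on $\ker d\pi_{b_0}$.

The map $(\varepsilon,b)\mapsto\varepsilon^{-1}M(\varepsilon b)$ extends
holomorphically to $\varepsilon=0$, where it equals $\Lambda$. Apply the implicit
function theorem to it on the real points of the fibre of $\pi$ through $b_0$.
For small $\varepsilon>0$ we find a real zero $b(\varepsilon)$ near $b_0$, at
which the differential along the fibre is still surjective. Multiplication by
$\varepsilon$ sends fibres of $\pi$ to fibres of $\pi$. So Lemma \ref{equation}
applies to $\varepsilon b(\varepsilon)$.
\end{proof}

We now describe the topology of $(X_b,L_b)$. Orient $Y(\RR)$, as the boundary of
one half $Y^+$ if $Y$ is separating. At real points we use coordinates that
agree with this orientation. The ends of the real chords lie on short arcs, and
on each arc we use a single real trivialization of $L$. We use the following six
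\emph{moves}. Different moves use disjoint arcs.
\begin{description}
\item[Oval.] One chord $(y,\bar y)$, with $t'=\bar t$.
\item[Handle.] Two conjugate chords $(y,y')$ and $(\bar y,\bar y')$ with non-real
ends.
\item[Twin.] Two real chords with $y_1<y_2<y_2'<y_1'$ on one arc, with
$t_1<0<t_2$ and $t_2'<0<t_1'$.
\item[Split.] One real chord with $y<y'$ on one arc, with $t'<0<t$.
\item[Merge.] One real chord with ends on two components, with $t'<0<t$.
\item[Crosscap.] One real chord with $y<y'$ on one arc, with $t,t'>0$.
\end{description}
The last three are called \emph{single moves}.

\begin{lem}\label{moves}
An oval move creates one odd component. A handle does not change the real locus
or the parities. A twin creates two even components and changes no parity. A
split creates one even component and changes the parity of the old one. A merge
replaces two components of parities $p,p'$ by one of parity $p+p'+1$. A crosscap
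changes the parity of its component.

The curve $X_b$ is separating if and only if $Y$ is separating, there is no
crosscap, and each chord of each handle has both ends in the same half of $Y$.
\end{lem}

\begin{proof}
In an oval move, the new component is the circle $|z|=|t|$. By (\ref{glue}), the
real sections satisfy $f=(t/z)\bar f$ on it, and this defines a M\"obius band.
The claim on handles is clear.

At a real chord, the real locus of $zz'=\tau$ has two branches. One joins the
side $z>0$ to the side where $z'$ has the sign of $\tau$, and glues the
trivializations with the sign of $t$. The other joins the two remaining sides,
and glues with the sign of $-t$. The claims on the single moves follow at once.

In a twin, the arc $[y_2,y_2']$ closes up with the sign of $t_2$. The arcs
$[y_1,y_2]$ and $[y_2',y_1']$ form one circle, with total sign that of $-t_1t_2$.
The rest of the old component closes up with the sign of $-t_1$. All three signs
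are positive.

Finally, the gluing $z'=\tau/z$ preserves the upper half-plane exactly when
$\tau<0$, and the circle of an oval move cuts its neck in two. This gives the
last claim.
\end{proof}

\section{Brill--Noether theorem for real curves}

Fix $c,k\geq2$. From now on $Y$ is a real hyperelliptic curve $u^2=F(x)$ of genus
$g_0=c+k-1$, and $L=(c-1)g^1_2$. Then $V$ consists of the polynomials in $x$ of
degree $\leq c-1$, and $W$ of the polynomials of degree $\leq k-1$ multiplied by
$dx/u$. So $V\otimes W$ is the space of polynomials $Q(x,x')$ of bidegree at most
$(c-1,k-1)$. The subspace $N$ is defined by $Q(x,x)=0$, and
$$\kappa=(c-1)(k-1).$$
We take the points $w_l$ above at least $c+k$ distinct finite values of $x$ which
are not roots of $F$. Put
$$c_-=\min(c,k),\qquad c_+=\max(c,k).$$

\begin{lem}\label{span}
Suppose $2n'\geq(c_--2)(c_+-1)$. For $n'$ general chords, the forms $v_j,v_j'$ and
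the coefficients of the $\xi_l$ in $\Lambda_N$ together span $N^*$.
\end{lem}

\begin{proof}
The condition is Zariski open, so it is enough to find one complex configuration
satisfying it. Let $Q\in N$ be annihilated by all these forms. The coefficient of
$\xi_l$ is, on $N$, a non-zero multiple of $\partial Q/\partial x$ evaluated at
$x=x'=x(w_l)$. Hence $Q=(x-x')^2R$, with $R$ of bidegree at most $(c-3,k-3)$. If
$c_-=2$, then $R=0$ and we are done.

Otherwise put $p=c_--3$ and $q=c_+-3$. A chord whose ends lie above
$\alpha\neq\alpha'$ imposes $R(\alpha,\alpha')=R(\alpha',\alpha)=0$. Take distinct
numbers $\lambda_0,\dots,\lambda_p$. For each $i$, choose
$\lceil(p+q+1-2i)/2\rceil$ general chords with $\alpha+\alpha'=\lambda_i$. They
give at least $p+q+1-2i$ zeros of $R$ on the line $x+x'=\lambda_i$.

For $i=0$ this forces $x+x'-\lambda_0$ to divide $R$, and the quotient has degree
one less in each variable. Repeating the argument, we find that $p+1$ such factors
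divide $R$, so $R=0$. The number of chords used is at most
$$\sum_{i=0}^p\frac{p+q+2-2i}2=\frac{(p+1)(q+2)}2=\frac{(c_--2)(c_+-1)}2 .
\qedhere$$
\end{proof}

\begin{prop}\label{realize}
Consider a list of moves on $Y$, involving $n\geq\kappa$ chords in all and
containing at most $\max(2,c_+-1)$ single moves. Then the chords can be placed, and
a real $b$ with the signs required by the moves can be chosen, so that
$h^0(L_b)=c$, $h^1(L_b)=k$ and the Petri map of $L_b$ is injective.
\end{prop}

\begin{proof}
Let $n_1$ be the number of single moves. Let $n'$ be the number of non-real chords
plus the number of twins. Then $2n'\geq n-n_1\geq\kappa-n_1$. If $c_+\geq3$, we have
$n_1\leq c_+-1$, whence $2n'\geq(c_--2)(c_+-1)$. If $c_+=2$, this inequality is
trivial.

First let the two chords of each twin coincide. Apart from the single moves, we
then have $n'$ distinct chords. Their allowed positions form a non-empty open set
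of real points of $(Y\times Y)^{n'}$, for a suitable real structure. So we can place
them in such a way that the conclusion of Lemma \ref{span} holds.

A twin now contributes $(t_1+t_2)v+(t_1'+t_2')v'$ to $\Lambda_N$. Since $t_1,t_2$
have opposite signs, and so do $t_1',t_2'$, the two coefficients can take arbitrary
real values. No sign is imposed on $\xi$ or at the non-real chords. Therefore, once
the parameters of the single moves are fixed with their signs, we can choose the
other parameters so as to get a real vector of $\ker\Lambda_N$ with all the required
signs.

As $\Lambda_N$ is surjective, such a vector still exists after a small displacement
of the chords. We displace them so that each twin is ordered as in its definition and
the $n$ chords are in general position. This is possible because $n\geq\kappa$.
Shrinking the coordinate discs only multiplies the parameters by positive constants.
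We conclude by Proposition \ref{smoothing}.
\end{proof}

It remains to reach each topological type with few single moves. We record the
topology of a curve with a line bundle by the triple $(\beta,\delta,\nu)$. By Lemma
\ref{moves}, a twin adds $(2,0,0)$ to it, an oval move adds $(0,1,0)$, and a handle
adds $(0,0,2)$.

\begin{lem}\label{table}
Let $(g,s,a)$, $d$, $r$, $\delta$ be as in Theorem A and satisfy {\rm(iii)}. Assume
$k=g-d+r\geq2$ and put $c=r+1$. Then there are a real hyperelliptic curve of genus
$c+k-1$ and a list of moves, with at most $\max(2,c_+-1)$ single moves, which produce
the type $(g,s,a)$ with $\delta$ odd components.
\end{lem}

\begin{proof}
Put $\beta=s-\delta$ and $e=c+k$. The congruence $\delta\equiv d$ means that
$\beta+\nu\equiv e\bmod2$. It suffices to reach, by single moves, a triple
$(\beta_1,\delta_1,\nu_1)$ such that
$$\beta_1\leq\beta,\quad\delta_1\leq\delta,\quad\nu_1\leq\nu,\qquad
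\beta_1\equiv\beta,\quad\nu_1\equiv\nu\pmod2 .$$
We then finish with twins, oval moves and handles. We use (C1) and (C2) in the form
(\ref{sym}).

\medskip\noindent
{\sc Case 1}: $a=1$. Here $\nu\geq1$ and $\beta+\nu\geq e$.

If $s=0$, take $Y_0$, whose triple is $(0,0,e)$. Only handles are then needed.

If $\beta=0$ and $\delta\geq1$, take $Y_1$ with one crosscap. This gives $(0,1,e)$.

If $\beta\geq1$, let $b$ be the largest integer $\leq\min(\beta,e)$ with the parity of
$\beta$. Take $Y_b$, whose triple is $(b,0,e-b)$. This curve is separating only when
$b=e$. In that case $\nu$ is even and positive, so at least one handle is added, and
we let its chords join the two halves.

\medskip\noindent
{\sc Case 2}: $a=0$, and (C2) holds. Then $c$ is even, and the curve $Y_+$ has triple
$(0,2,e-2)$. This is suitable, because $\delta=g+1-\nu\geq ck+3-e\geq2$.

\medskip
In this case and the next two, each chord of a handle has both ends in the same half,
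so that the result is separating. Also $\nu$ is even and $\beta\equiv e\bmod2$.

\medskip\noindent
{\sc Case 3}: $a=0$, (C1) holds, $\beta\geq1$ and $\delta\geq\mu$, where
$\mu=\max(0,\frac{e-\beta}2)$. Take $Y_e$ and merge $\mu$ disjoint pairs of components.
This gives $(e-2\mu,\mu,2\mu)$. We have $2\mu\leq\nu$ by (C1), and $\mu\leq c_+-1$
because $\beta\geq1$.

\medskip\noindent
{\sc Case 4}: $a=0$, (C1) holds, and $\beta=0$ or $\delta<\mu$. We claim that
$\nu\geq e-1$. For $\beta=0$ this follows from (C1). If $\delta<\mu$, then
$\beta=e-2\mu$ and $\mu\geq1$, so
$$\nu=g+1-\beta-\delta\geq g+2-e+\mu\geq ck+3-e\geq e-1,$$
by $\rho\geq0$ and $(c-2)(k-2)\geq0$. In particular $\nu\geq e$ when $e$ is even. We
start from $Y_+$ and proceed as follows.
\begin{center}
\begin{tabular}{l|l|l}
hypothesis&single moves&$(\beta_1,\delta_1,\nu_1)$\\ \hline
$e$ odd&none&$(1,0,e-1)$\\
$e$ even, $\delta\geq1$&one merge&$(0,1,e)$\\
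$c,k$ odd, $\delta=0$&none&$(2,0,e-2)$\\
$c,k$ even, $\delta=0$&one split and one merge&$(2,0,e)$
\end{tabular}
\end{center}
In the first line $\beta$ is odd. In the last two lines $\beta=s$ is even and positive.
So the required inequalities hold in each line.
\end{proof}

\begin{proof}[Proof of Theorem A]
We saw in Section 1 that (i) implies (ii). If (ii) holds, the injectivity of the Petri
map gives $ck\leq g$, and Theorem \ref{cliff} gives (C1) or (C2). So (ii) implies (iii).

Assume (iii), and first let $k=1$. Then (C2) is excluded by (\ref{sym}), and (C1) says
that $\delta\leq g-1-r$. On any curve of the given type, consider the effective divisors
$E$ of degree $g-1-r$ made of $\delta$ real points on distinct components and of pairs of
conjugate points. They are Zariski dense in the symmetric product, so a general one has
$h^0(E)=1$. Then $D=K-E$ is as required.

Now let $k\geq2$, and take the curve and the moves given by Lemma \ref{table}. The number
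of chords is $n=g-(c+k-1)$. Hence
$$n-\kappa=g-ck=\rho\geq0 .$$
Proposition \ref{realize} and Lemma \ref{moves} give a real curve of type $(g,s,a)$ and a
real line bundle of degree $2(c-1)+n=d$. This bundle has $r+1$ independent sections,
$\delta$ odd components and an injective Petri map. Lemma \ref{open} gives (i).
\end{proof}

\section{General real curves in projective spaces}

The pseudo-lines of a curve in $\PP^r$ are the components which are odd for a hyperplane
section.

\begin{proof}[Proof of Theorem B]
Suppose the curve exists. Clearly $\delta\leq s$ and $\delta\equiv d$. If $d\geq g+r$, then
$\rho\geq0$ and there is nothing more to prove. Otherwise the hyperplane section is special,
of some dimension $r'\geq r$, and
$$(r+1)(g-d+r)\leq(r'+1)(g-d+r')\leq g .$$
If $r'=r$, Theorem \ref{cliff} gives (C1) or (C2). If $r'>r$, it gives
$\delta\leq d-2r'+2\leq d-2r$.

Conversely, assume the conditions. If $k=g-d+r\geq2$, the proof of Theorem A provides a divisor
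with injective Petri map, and we apply the last assertion of Lemma \ref{open}.

If $k=1$, take a real curve of the given type with general complexification. The series
$|K-E|$ used above are Zariski dense among its $g^r_d$. So one of them is very ample.

If $k\leq0$, then $d\geq g+3>\delta$. On a real Petri curve of the given type, the effective
divisors of degree $d$ with $\delta$ odd components are Zariski dense in the symmetric product.
A general one is non-special and very ample, by Halphen's theorem \cite[IV.6.1]{Ha}. A general
real projection to $\PP^r$ remains an embedding.
\end{proof}

We can also say exactly when (Clif 1) may fail for general moduli. This completes the
sufficient condition $s\leq[\frac{g-1}2]$ of \cite{Mo1}.

\begin{cor}
There is a real Petri curve of type $(g,s,a)$ with a very special divisor of dimension $r$ if
and only if
$$a=0,\qquad r\hbox{ is odd},\qquad r\leq g-s,\qquad(r+1)(g-s+2-r)\leq g .$$
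In particular, {\rm(Clif 1)} holds on all the real Petri curves of type $(g,s,a)$, unless
$a=0$ and $\frac g2+1\leq s\leq g-1$. For these types it fails on a non-empty open set of
curves.
\end{cor}

\begin{proof}
By Theorem \ref{cliff}, a very special divisor satisfies (C2). So $c$ and $k$ are positive even
integers with $c+k=\nu+2$, and $k=g-s+2-r$. By Theorem A, the only further condition is
$ck\leq g$. Such pairs $(c,k)$ exist when $\nu\geq2$, and the least value of $ck$ is $2\nu$.
\end{proof}

\begin{exem}
Take $r=3$, $g=16$ and $d=15$, so that $\rho=0$. Theorem B gives a smooth space curve with
general moduli whose real locus consists of $11$ pseudo-lines. Its hyperplane section is very
special. It is obtained from Monnier's extremal example \cite{Mo1}, the series $3g^1_2$ on the
curve $Y_+$ of genus $7$, by nine oval moves.

For $M$-curves of the same degree and genus, with general moduli, the possible numbers of
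pseudo-lines are exactly $1,3,5,7$ and $9$.
\end{exem}

\end{document}
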